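\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\sss}{\mathfrak{s}}
\newcommand{\HC}{\mathbf{H}}
\newcommand{\triv}{\mathbf{1}}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Periods on the discrete spectrum of symplectic groups]{Regularized $\Sp_a\times\Sp_b$ periods on the discrete spectrum of symplectic groups}
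\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute the regularized $\Sp_a\times\Sp_b$ period on every discrete automorphic representation of $\Sp_{a+b}$ whose Arthur parameter consists of blocks of even length and one unipotent block. We decide when it is non-zero, in terms of $|a-b|$ and central $L$-values. Conversely, an invariant linear form can exist only if every block of odd length is unipotent. This extends a theorem of Friedberg, Ginzburg and Offen and removes its hypothesis on the central value. An example shows that the regularized period need not exist when there are three unipotent blocks.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a number field with adele ring $\A$, and let $G=\Sp_N$ be the symplectic group of rank $N\ge1$. Write $N=a+b$ with $a\ge b\ge0$ and set
\[
H=\Sp_a\times\Sp_b,\qquad d=a-b.
\]
A basic question in the relative Langlands program is which discrete automorphic representations of $G(\A)$ have a non-zero period over $[H]=H(F)\backslash H(\A)$. No cuspidal representation does \cite{AGR}, and on residual representations the integral often diverges.

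Zydor \cite{Zy} defined a mixed truncation $\Lambda^T$ for which $\int_{[H]}\Lambda^T\phi$ is an exponential polynomial in $T$. Let $\P_0(\phi;T)$ be its purely polynomial part. We say that the \emph{regularized period exists} on a representation $\Pi$ if $\P_0|_\Pi$ is independent of $T$ and $H(\A)$-invariant. We then denote it by $\P_H$, and call $\Pi$ \emph{distinguished} if $\P_H|_\Pi\neq0$.

A discrete Arthur parameter of $G$ is a sum $\psi=\boxplus_i\tau_i[n_i]$ of distinct blocks, of total degree $2N+1$ and trivial determinant. Here $\tau_i$ is a self-dual cuspidal representation of a general linear group, of symplectic type if $n_i$ is even and of orthogonal type if $n_i$ is odd. A block is \emph{unipotent} if $\tau_i$ is the trivial character $\triv$. We say that $\Pi$ has parameter $\psi$ if almost all its Satake parameters are those of $\psi$. Every discrete representation has a parameter by \cite{Ar}, but our proofs do not use that theorem.

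Let $\pi$ be cuspidal on $\GL_{2n}$, of symplectic type, with $L(\frac12,\pi)\ne0$. Ginzburg, Rallis and Soudry \cite{GRS} found a residual representation with parameter $\pi[2]\boxplus\triv[1]$ and a non-zero convergent $\Sp_n\times\Sp_n$ period. For $a=b$, Lapid and Offen \cite{LO} defined a distinguished spectrum by means of pseudo-Eisenstein series. They bounded it from above, showed that it contains the residual representations used in the descent, and noted that they had no conjecture for its discrete part. The result closest to ours is due to Friedberg, Ginzburg and Offen \cite[Theorems 1.1 and 1.2]{FGO}. For the same $\pi$ they construct a residual representation $\E^m(\pi)$ with parameter $\pi[2]\boxplus\triv[2m+1]$, and prove that it is distinguished by $\Sp_{m+n}\times\Sp_n$.

We treat all pairs $(a,b)$ and all discrete parameters of the form
\begin{equation}\label{eq psi}
\psi=\pi_1[2k_1]\boxplus\dots\boxplus\pi_r[2k_r]\boxplus\triv[2m+1],\qquad r,m\ge0.
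\end{equation}
The $\pi_i$ need not be distinct. Their degrees are even, so $d\equiv m\pmod 2$. With $\nu=|\det|$, consider the multiset
\[
\sss(\psi)=\{\pi_i\nu^{\frac12-l}:1\le i\le r,\ 1\le l\le k_i\}\cup\{\nu^{-1},\dots,\nu^{-m}\}.
\]
Call $\Pi$ \emph{extremal} if its normalized constant term along the Siegel parabolic subgroup has a non-zero component with cuspidal support $\sss(\psi)$. For example, $\E^m(\pi)$ is extremal by \cite[Proposition 5.3]{FGO}. The representations that we need are supplied by the following statement.

\begin{theorem}\label{thm res}
There is an extremal irreducible discrete representation with parameter \eqref{eq psi} if and only if $L(\frac12,\pi_i)\ne0$ for every $i$ with $k_i>m$. Any such representation is isomorphic to the Langlands quotient $\E(\psi)$ of the representation induced from the contragredient of $\sss(\psi)$.
\end{theorem}

Our main result is the following.

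\begin{theorem}\label{thm main}
Let $\Pi$ be an irreducible discrete automorphic representation of $G(\A)$ with parameter \eqref{eq psi}.
\begin{enumerate}
\item The regularized period exists on $\Pi$.
\item $\Pi$ is distinguished if and only if it is extremal, $d\le m$, and
\begin{equation}\label{eq central}
L(\tfrac12,\pi_i)\ne0\quad\text{for every $i$ with } d<k_i\le m\text{ and }k_i\not\equiv d\!\!\pmod 2.
\end{equation}
\end{enumerate}
\end{theorem}

Theorem \ref{thm rec} gives a recursive Euler product for the period itself. When all $k_i=1$ the two theorems read as follows.

\begin{corollary}\label{cor intro}
Let $m\ge1$ and let $\pi_1,\dots,\pi_r$ be distinct cuspidal representations of symplectic type, of total degree $2n$. There is an extremal residual representation with parameter $\pi_1[2]\boxplus\dots\boxplus\pi_r[2]\boxplus\triv[2m+1]$. It is distinguished if and only if $b\ge n$ and either $a\ne b$ or $\prod_iL(\frac12,\pi_i)\ne0$.
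\end{corollary}

The non-vanishing in \cite{FGO} is the case $r=1$, $b=n$, under the additional hypothesis $L(\frac12,\pi_1)\ne0$. The vanishing on $\E^m(\pi)$ for $b<n$ is also proved there. We next state a converse for arbitrary parameters.

\begin{theorem}\label{thm conv}
Suppose that an irreducible automorphic representation with discrete parameter $\psi$ carries a non-zero $H(\A_f)$-invariant linear form. Then all blocks of $\psi$ of odd length are unipotent. If their lengths are $2m_0+1<\dots<2m_{2l}+1$, then $m_0\ge d$, $m_0\equiv d\pmod2$, and $m_{2i}-m_{2i-1}$ is odd for $1\le i\le l$.
\end{theorem}

Together these theorems determine the distinguished discrete representations for every parameter with at most two unipotent blocks. For the remaining parameters we prove only the necessary conditions of Theorem \ref{thm conv}. Part (1) of Theorem \ref{thm main} is false for them in general: Proposition \ref{prop example} gives a square-integrable form on $\Sp_4$ for which $\P_0$ depends on $T$.

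The proof of Theorem \ref{thm main} does not use a realization of $\Pi$ by residues. We multiply $\phi\in\Pi$ by an Eisenstein series on $\Sp_a$ with constant residue, in the spirit of Zagier \cite{Za}, and truncate the product. A local argument shows that only one boundary term contributes to the polynomial part of the residue. This term is a Bump--Friedberg integral \cite{BF} of the period on a smaller symplectic group.

Several ingredients come from earlier work. The alternating Fourier expansion is that of \cite{AGR,BF}. For $m=0$ and $k_i=1$, the local passage between a degenerate Whittaker model and the $H$-model was studied by Lapid and Mao \cite{LM}. Proposition \ref{prop BF} is an analogue of a theorem of Ichino and Yamana \cite{IY}; see \cite{Bo,Li} for related extensions of zeta integrals. The construction in Theorem \ref{thm res} adapts the symmetrization of \cite{HO} and the Euler class argument of Kazhdan--Okounkov \cite{KO} and Hegde \cite{He}. Other constructions of residual representations with given parameter are in \cite{JLZ,Mo}.

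Section \ref{sec not} fixes notation, and Section \ref{sec res} constructs the residual representations. Section \ref{sec loc} contains the local results and the proof of Theorem \ref{thm conv}. Section \ref{sec trunc} treats truncation, and Section \ref{sec van} the vanishing of boundary terms. The period formula and Theorems \ref{thm res} and \ref{thm main} are proved in Section \ref{sec per}.

\section{Notation and preliminaries}\label{sec not}

\subsection{Parabolic subgroups}
Write $H=\Sp(V_1)\times\Sp(V_2)$ with $\dim V_1=2a$. Fix symplectic bases of $V_1$ and $V_2$. They give a common maximal torus of $G$ and $H$, a Borel subgroup $B_H$, and maximal compact subgroups $K$ and $K_H=K\cap H(\A)$. We use $\aaa_Q$, $\aaa_R^Q$, $\HC_Q$ and $\delta_Q$ in their usual sense \cite{MW95}. The constant term of $\phi$ along $Q$ is $\phi_Q$, and its right translate by $g$ is $g\phi$. Put $Q_H=Q\cap H$.

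Let $\F$ be the set of parabolic subgroups of $G$ containing $B_H$. If $R\in\F$ has Levi subgroup $L$, then
\[
L=\prod_{i=1}^k\GL_{p_i+q_i}\times\Sp_{a_k+b_k},\qquad L_H=\prod_{i=1}^k(\GL_{p_i}\times\GL_{q_i})\times\Sp_{a_k}\times\Sp_{b_k},
\]
where $a_i=a-p_1-\dots-p_i$ and $b_i=b-q_1-\dots-q_i$. Set $d_i=a_i-b_i$. On $\GL_{p_i}\times\GL_{q_i}$ we have
\begin{equation}\label{eq mod}
\delta_{R_H}\delta_R^{-1/2}=\nu^{\frac12+\beta_i}\otimes\nu^{\frac12-\beta_i},\qquad\beta_i=\tfrac12(d_{i-1}+d_i).
\end{equation}

\subsection{Derivatives}\label{ss der}
In this subsection $a\ge1$ and we allow $a<b$. Choose $e_1,e_2,\dots,e_{j_0}$ alternately from the isotropic halves of the bases of $V_1$ and $V_2$, in order, starting with $V_1$. Here $j_0=\min(2a,2b+1)$. For $j\le j_0$ we use the following notation.
\begin{itemize}
\item $Q_j\in\F$ is the stabilizer of $\langle e_1,\dots,e_j\rangle$, with Levi subgroup $\GL_j\times G_j$. The scalar $t$ in $\GL_j$ is $z_j(t)$.
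\item $H_j=H\cap G_j=\Sp_{a-\lceil j/2\rceil}\times\Sp_{b-\lfloor j/2\rfloor}$.
\item $X_j$ is the space of the factor of $H_j$ on the side opposite to $e_j$. Thus $e_{j+1}\in X_j$ and $X_{j_0}=0$.
\item $U_j$ is the unipotent radical of $Q_1\cap\dots\cap Q_j$, and $\theta_j(u)=\theta(u_{12}+\dots+u_{j-1,j})$ for a fixed non-trivial character $\theta$ of $F\backslash\A$.
\end{itemize}
For an automorphic form $\phi$ put $\phi^{(j)}(g)=\int_{[U_j]}\phi(ug)\theta_j(u)^{-1}du$. At a finite place, $D_j$ denotes $(U_j,\theta_j)$-coinvariants. We use the same notation for the linear pair $(\GL_{p+q},\GL_p\times\GL_q)$, with $j_0=\min(2p,2q+1)$.

\subsection{Strings}
Let $v$ be a finite place. For an unramified character $\chi$ of $F_v^\times$ write $|\chi|=\nu^{\Re\chi}$. The \emph{string} $\chi[n]$ is the sequence $(\chi\nu^{\frac{1-n}2},\dots,\chi\nu^{\frac{n-1}2})$. We identify it with the character $\chi\circ\det$ of $\GL_n(F_v)$. The \emph{weights} of a representation are the characters in its normalized Jacquet module along a Borel subgroup. The \emph{parameter} of a subquotient of an unramified principal series is the corresponding multiset of characters; for $\Sp_N$ it has $2N+1$ terms. A term is \emph{integral} if it lies in $\nu^\Z$. For a multiset $\sigma$ of characters, or a representation of a general linear group with that parameter, put
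\[
\kappa(\sigma)=\sum_{x\in\sigma}(\tfrac12-\Re x).
\]

We use three facts from \cite{JS81,JS90}. Local components of unitary cuspidal representations of $\GL_n$ have exponents in $(-\frac12,\frac12)$. An isobaric sum is determined by almost all its local components. A representation of symplectic type has trivial central character.

\subsection{Modules of type $\psi$}\label{ss type}
Let $\psi$ be as in \eqref{eq psi}. For almost all $v$, the Satake parameter of each $\pi_{i,v}$ consists of pairs $\{\chi,\chi^{-1}\}$. So $\psi_v$ is the parameter of a normalized induced representation
\begin{equation}\label{eq Iv}
I_v(\psi)=\chi_1[2l_1]\times\dots\times\chi_n[2l_n]\rtimes\triv_{\Sp_m},\qquad|\Re\chi_i|<\tfrac12.
\end{equation}
By the geometric lemma \cite{BZ}, its Jacquet module along $\GL_j\times\Sp_{N-j}$ has a filtration with pieces $\sigma\otimes I'$ of the following form. For each $i$ choose initial segments of $\chi_i[2l_i]$ and of $\chi_i^{-1}[2l_i]$, of total length at most $2l_i$. Choose also an initial segment of $(\nu^{-m},\dots,\nu^{-1})$. Then $\sigma$ is induced from these segments and $I'$ from what is left. The integral terms of $\sigma$ are exactly those of the last segment. Moreover $\sigma$ has a generic subquotient only if all the segments have length at most one.

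Let $\Sigma_v$ be the multiset of possible first terms. It consists of the $\chi_i^{\pm1}\nu^{\frac12-l_i}$, together with $\nu^{-m}$ if $m\ge1$. Then
\begin{equation}\label{eq kappa}
\kappa(x)>\tfrac12\quad(x\in\Sigma_v),\qquad\kappa(\Sigma_v)=\begin{cases}N+\frac12&m\ge1,\\N&m=0.\end{cases}
\end{equation}
The inverse of $\Sigma_v$ is the Satake parameter of
\[
\sigma_\psi=\pi_1\nu^{k_1-\frac12}\boxplus\dots\boxplus\pi_r\nu^{k_r-\frac12}\boxplus\nu^m\qquad(\text{omit $\nu^m$ if $m=0$}).
\]
Let $j(\psi)$ be the degree of $\sigma_\psi$. Define $\psi^-$ by lowering every $k_i$ by one, discarding empty blocks, and lowering $m$ by one if $m\ge1$. For $j=j(\psi)$ only one piece of the filtration survives in $D_j$. Hence
\begin{equation}\label{eq Dj}
D_jI_v(\psi)\simeq I_v(\psi^-),
\end{equation}
and the Bernstein centre of $\GL_j(F_v)$, acting through the normalized Jacquet module, acts on this space by the character $\Sigma_v$.

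A \emph{module of type $\psi$} is a $(\mathfrak g_\infty,K_\infty)\times G(\A_f)$-module $\V$ of automorphic forms with two properties. It is killed by an ideal of finite codimension in the centre of the enveloping algebra, and for almost all $v$ it is a subquotient of a direct sum of copies of $I_v(\psi)$. An irreducible discrete representation with parameter $\psi$ is such a module. By \eqref{eq Dj},
\[
\V^-=\{\phi^{(j)}|_{G_j(\A)}:\phi\in\V\},\qquad j=j(\psi),
\]
is a module of type $\psi^-$. Any isotropic flag may be used here, since they are all conjugate. Iterating down to $\Sp_0$ gives a degenerate Whittaker coefficient $W_\psi:\V\to\C$.

\subsection{A lemma on symmetrization}\label{ss sym}
Let $\hat G$ be a connected complex reductive group with a maximal torus and a positive system. Let $\mathfrak n^-$ be the sum of the negative root spaces. Let $\hat L$ be a connected reductive subgroup containing the torus, with Weyl group $W_0$, and let $\mathfrak g_1$ be an $\hat L$-stable sum of root spaces. Denote by $\Delta_0$ and $\Delta_1$ the products of the positive roots in $\hat L$ and in $\mathfrak g_1$. The next argument is taken from \cite{KO,He}.

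\begin{lemma}\label{lem euler}
For a holomorphic germ $f$ at the origin of the Cartan subalgebra, the sum $\sum_{u\in W_0}u(f\Delta_1/\Delta_0)$ is holomorphic. If it is non-zero at the origin, then every $e\in\mathfrak g_1$ is $\hat L$-conjugate to an element of $\mathfrak n^-$.
\end{lemma}
\begin{proof}
An alternating germ is divisible by $\Delta_0$. In Borel's presentation of the cohomology of the flag variety of $\hat L$, the value at the origin is, up to sign, the integral of $f\Delta_1$. Up to sign, $\Delta_1$ is the top Chern class of the homogeneous bundle with fibre $\mathfrak g_1/(\mathfrak g_1\cap\mathfrak n^-)$. The element $e$ defines a section of this bundle. If the section has no zero, the class vanishes.
\end{proof}

We apply this to symplectic and odd orthogonal groups. Let $\mu=(\mu_1,\dots,\mu_n)$ be a tuple of unramified characters, viewed as a point of the torus. Let $\hat L$ be its connected centralizer and $\mathfrak g_1$ its $\nu$-eigenspace. Put
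\[
\mu^\sharp=(\mu_1,\dots,\mu_n,1,\mu_n^{-1},\dots,\mu_1^{-1}),
\]
without the middle term in the symplectic case. The Jordan chains of $e\in\mathfrak g_1$ split $\mu^\sharp$ into strings. If $e\in\mathfrak n^-$, then \emph{$\mu^\sharp$ is a shuffle of these strings}. Indeed, $e$ maps each basis vector into the span of the later ones, and a graded $e$-stable hyperplane is isomorphic to the module obtained by deleting the first vector of one chain.

The same holds additively for real $\mu$ in the Cartan subalgebra. If in that case the strings are centred at $0$ and have distinct lengths, then
\begin{equation}\label{eq neg}
\mu_1+\dots+\mu_i<0\qquad(1\le i\le n).
\end{equation}
To see this, note that an initial segment has sum $\le0$, with equality only if it is empty or complete. If the sum in \eqref{eq neg} were zero, the first $i$ terms and the last $i$ terms of $\mu^\sharp$ would form two disjoint families of complete strings with the same largest term. Two strings would then have the same length.

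\section{Extremal residual representations}\label{sec res}

\subsection{The extremal constant term}
Let $\V$ be a module of type $\psi$. Let $C(\V)$ be the module of forms on $\GL_N$ given by the component of the normalized Siegel constant term with cuspidal support $\sss(\psi)$. We call $\V$ extremal if $C(\V)\ne0$. Put
\[
\rho=\pi_1[k_1]\nu^{-k_1/2}\times\dots\times\pi_r[k_r]\nu^{-k_r/2}\times\triv[m]\nu^{-(m+1)/2},
\]
where $\pi[k]$ now denotes the Speh representation. At every place, $\rho$ is a product of twisted Speh representations whose segments have right ends with real part in $[-1,0)$. The right ends of two linked ones differ by at least $1$, and a product of pairwise unlinked ones is irreducible \cite[I.9]{MW89}. So $\rho$ is irreducible.

For almost all $v$, $\rho_v$ is the only piece of the Siegel Jacquet module of $I_v(\psi)$ in which all terms have negative real part. Therefore every constituent of $C(\V)$ at $v$ is $\rho_v$.

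\begin{lemma}\label{lem W}
$\V$ is extremal if and only if $W_\psi\ne0$ on $\V$.
\end{lemma}
\begin{proof}
$W_\psi$ is a Fourier coefficient of the Siegel constant term. By \S\ref{ss type} it kills, at almost all $v$, every piece of the Jacquet module except $\rho_v$. So it factors through $C(\V)$.

Conversely, suppose $C(\V)\ne0$ and fix a good place $v$. The highest derivative of $\rho_v$ has order $j=j(\psi)$, and it removes the first term of every string \cite{Ze}. Let $P\subset\GL_N$ be the stabilizer of the first line. Take $\varphi\ne0$ in the bottom piece of the Bernstein--Zelevinsky filtration of $C(\V)$ as a $P(F_v)$-module. This piece is killed by $D_i$ for $i\ne j$. So at points whose component at $v$ is trivial, the Fourier expansion of $\varphi$ along $P$ involves only $\varphi^{(j)}$. By weak approximation $\varphi$ is non-zero at some such point, so $\varphi^{(j)}\ne0$. Repeat the argument with the resulting non-zero module on $\GL_{N-j}$.
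\end{proof}

\begin{lemma}\label{lem unique}
An irreducible extremal module $\Pi$ of type $\psi$ is isomorphic to $\E(\psi)$.
\end{lemma}
\begin{proof}
By Franke's filtration \cite[Theorem 14]{Fr} and the classification in \cite{MW89}, $C(\Pi)$ has a non-zero map to some $\tau_1[n_1]\nu^{s_1}\times\dots\times\tau_l[n_l]\nu^{s_l}$, with $\tau_i$ unitary cuspidal and $s_1\ge\dots\ge s_l$. At almost all $v$ this is a product of strings, none of which precedes a later one. Its unique irreducible submodule has these strings as Zelevinsky data \cite[Theorem 6.1]{Ze}, and it must be $\rho_v$. Comparing the strings of each length and using \cite{JS81}, we find that the factors are those of $\rho$. Thus $\Pi$ embeds in the representation induced from $\rho$.

Since $\rho$ is irreducible, it is the Langlands subrepresentation of the product of the members of $\sss(\psi)$, ordered by increasing exponents. So $\Pi$ embeds in the representation of $G(\A)$ induced from $\sss(\psi)$ in this order. At each place this is the contragredient of a standard module, and its unique irreducible submodule is $\E(\psi)_v$.
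\end{proof}

\subsection{The construction}
\begin{proposition}\label{prop exist}
If $L(\frac12,\pi_i)\ne0$ whenever $k_i>m$, there is an extremal irreducible discrete representation with parameter $\psi$.
\end{proposition}
\begin{proof}
List $\sss(\psi)$ as $\tau_i\nu^{-\lambda_i^0}$, $1\le i\le n$, with $\tau_i$ unitary and $\lambda_1^0\ge\dots\ge\lambda_n^0>0$. Let $E(\varphi,\lambda)$ be the Eisenstein series induced from $\otimes_i\tau_i\nu^{\lambda_i}$. Its intertwining operators $M(w,\lambda)$ are indexed by the group $W$ of signed permutations of $n$ letters.

\emph{Normalization.} Let $\Phi$ consist of the linear forms $\pm\lambda_i\pm\lambda_l$ with $i\ne l$ and $\tau_i\simeq\tau_l$, the forms $\pm2\lambda_i$ with $\tau_i\ne\triv$, and the forms $\pm\lambda_i$ with $\tau_i=\triv$. It is the root system of a product of symplectic groups and $\SO_{2m+1}$. Put
\[
c_w(\lambda)=\prod_{\alpha\in\Phi,\ w\alpha>0}\frac{\alpha(\lambda)-1}{\alpha(\lambda)},\qquad N(w,\lambda)=\frac{c_1(\lambda)}{c_w(\lambda)}M(w,\lambda).
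\]
Factor $M(w,\lambda)$ into rank one operators. Those whose argument vanishes at $\lambda^0$ are holomorphic there. Each of the others is a product of absolutely convergent local operators, at a finite set $S$ of places, with one of the scalars
\[
\frac{L^S(z,\tau_i\times\tau_l)}{L^S(z+1,\tau_i\times\tau_l)},\qquad\frac{L^S(z,\tau_i)L^S(2z,\tau_i,\wedge^2)}{L^S(z+1,\tau_i)L^S(2z+1,\tau_i,\wedge^2)}.
\]
Here $z=\lambda_i\pm\lambda_l$ in the first and $z=\lambda_i$ in the second. The factor $c_1/c_w$ cancels their poles exactly. So $N(w,\lambda)$ is holomorphic at $\lambda^0$. After this cancellation, the scalars can vanish at $\lambda^0$ only through a value $L(\frac12,\pi_i)$.

Let $W_0$ be the stabilizer of $(\tau,\lambda^0)$. We may arrange that it is generated by adjacent transpositions. For these $M(u,\lambda^0)=-1$ by \cite[Proposition 6.3]{KS}, so $N(u,\lambda^0)=1$ for all $u\in W_0$. The section
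\[
\varphi(\lambda)=|W_0|^{-1}\sum_{u\in W_0}N(u,\lambda)^{-1}\varphi
\]
satisfies $\varphi(\lambda^0)=\varphi$ and $N(u,\lambda)\varphi(\lambda)=\varphi(u\lambda)$. Let $f_w(\lambda)$ be $N(w,\lambda)\varphi(\lambda)$ twisted by $w\lambda$. The cuspidal components of $c_1(\lambda)E(\varphi(\lambda),\lambda)$ are sums of the expressions
\begin{equation}\label{eq cosets}
\sum_{u\in W_0}(c_wf_w)(u\lambda),\qquad w\in W/W_0.
\end{equation}
These are holomorphic at $\lambda^0$ by Lemma \ref{lem euler}. A meromorphic family of automorphic forms with holomorphic cuspidal components is holomorphic \cite[I.4.10]{MW95}.

\emph{Removing the central zeros.} Denote by $x_l$ the coordinate attached to $\triv$ whose value at $\lambda^0$ is $l$, and put $x_0=0$. Restrict to the subspace $x_l=l$, $1\le l\le m$. On it $c_w=0$ unless $w$ inverts every $x_{l+1}-x_l$, $0\le l<m$.

Let $y$ be a coordinate attached to some $\pi_i$ whose $L$-function vanishes at $\frac12$, to order $o(y)$ say. By hypothesis its value at $\lambda^0$ is $y^0=l+\frac12$ with $0\le l<m$. A surviving $w$ inverts at least one of $x_{l+1}-y$ and $y-x_l$. The corresponding rank one operator is divisible by $(y-y^0)^{o(y)}$. So all surviving $f_w$ are divisible by the $W_0$-invariant polynomial $D=\prod_y(y-y^0)^{o(y)}$. Let $\phi$ be the value at $\lambda^0$ of the restricted family divided by $D$.

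\emph{Square integrability.} In the factor of $\Phi$ attached to a representation $\pi$, the space $\mathfrak g_1$ contains a nilpotent element whose Jordan blocks have the distinct sizes $2k_i$, $\pi_i\simeq\pi$. Suppose that the coset of $w$ contributes to $\phi$. Apply Lemma \ref{lem euler} with the positive system $\{\alpha:w\alpha>0\}$. It shows that the coordinates of $w\lambda^0$ attached to $\pi$ satisfy \eqref{eq neg}. Those attached to $\triv$ are $-m,\dots,-1$. So every cuspidal exponent of $\phi$ is negative, and $\phi$ is square integrable \cite[I.4.11]{MW95}.

\emph{Extremality.} Choose $w$ so that $w\lambda^0$ lists first all the $-y^0$ attached to the $\pi_i$, in increasing order, and then $-m,\dots,-1$. We may assume that $w$ inverts no root vanishing at $\lambda^0$. This $w$ inverts $y-x_l$ but not $x_{l+1}-y$. Hence $N(w,\lambda)/D$ at $\lambda^0$ is a non-zero scalar times a product of convergent local intertwining integrals. It is therefore non-zero on some $\varphi$.

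For this $w$ we have $\Delta_1=1$. The value of \eqref{eq cosets}, divided by $D$, is then obtained by applying the differential operator dual to $\Delta_0$ to $f_w/D$ times a unit. Its term of top degree in $\HC_0$ comes from differentiating only the exponential, and is non-zero. So $\phi$ generates an extremal module. This module is a direct sum of irreducible discrete representations with parameter $\psi$, and one of them is extremal.
\end{proof}

\section{Invariant linear forms at a finite place}\label{sec loc}

In this section groups are identified with their $F_v$-points. Irreducible representations are assumed to be subquotients of unramified principal series.

\subsection{Two necessary conditions}
\begin{lemma}\label{lem satake}
\begin{enumerate}
\item If an irreducible representation of $\GL_{p+q}$ has a non-zero $(\GL_p\times\GL_q,\nu^\alpha\otimes\nu^\beta)$-equivariant form, its parameter consists of $\min(p,q)$ pairs with product $\nu^{\alpha+\beta}$, and the string $\nu^\alpha[p-q]$ if $p>q$ or $\nu^\beta[q-p]$ if $q>p$.
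\item If an irreducible representation of $\Sp_{a+b}$ has a non-zero $\Sp_a\times\Sp_b$-invariant form, its parameter consists of strings of length two and the string $\triv[2|a-b|+1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a quasi-affine spherical variety $X$ with an invariant measure, \cite[Theorem 1.2.1]{Sa} states that $C_c^\infty(X)$ maps non-trivially to an unramified principal series only if its character is Weyl conjugate to an element of $\delta^{-1/2}A_X^*$. Here $\delta$ is the modulus of a Borel subgroup, and the characters in $A_X^*$ are trivial on the stabilizer of a point of the open Borel orbit. In (2), with $a\ge b$, that stabilizer is a Borel subgroup of $\operatorname{SL}_2^b\times\Sp_{a-b}$. In (1), apply the theorem to $\GL_{p+q}\times\mathbb G_m^2$, with the subgroup embedded by means of the two determinants. For $p\le q$ the torus of the stabilizer consists of the elements $\diag(t_1,\dots,t_p,u_1,\dots,u_{q-p},t_p,\dots,t_1)$, and the determinants are $\prod t_i$ and $\prod t_i\prod u_i$. Both statements follow.
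\end{proof}

For the next lemma $(G,H)$ is either of the pairs of \S\ref{ss der}.

\begin{lemma}\label{lem unfold}
Let $\pi$ be a smooth representation of $Q_1$ with a non-zero $(Q_1\cap H,\xi)$-equivariant form, where $\xi$ is trivial on unipotent elements. Then for some $j\le j_0$, $D_j\pi$ has a non-zero form which transforms under $H_j$ by a character and under $z_j(t)$ by $\xi(z_j(t))|t|^{c_j}$. The number $c_j$ is independent of $\pi$ and $\xi$. In the symplectic case $c_j=\sum_{i<j}\dim X_i$.
\end{lemma}
\begin{proof}
Let $U_j'=U_{j-1}(U_j\cap H)$, with $U_0=1$, and let $\pi_j$ be the $(U_j',\theta_j)$-coinvariants of $\pi$. The given form is defined on $\pi_1$. The characters of $U_j/U_j'$ are parametrized by $X_j$, on which $H_j$ has the orbits $\{0\}$ and $X_j\setminus\{0\}$. As in \cite[\S3]{BZ} we obtain an exact sequence
\[
0\to\operatorname{ind}(\pi_{j+1})\to\pi_j\to D_j\pi\to0.
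\]
The compact induction is from the stabilizer of the character $e_{j+1}$, and the first term is absent if $j=j_0$. An equivariant form on $\pi_j$ either factors through $D_j\pi$ or gives one on $\pi_{j+1}$ by Frobenius reciprocity. In the second case its character is multiplied by a modulus. For the symplectic pair this modulus is the factor $|t|^{\dim X_j}$ by which $t$ scales the measure on $X_j$.
\end{proof}

\begin{corollary}\label{cor generic}
Let $\pi$ be a representation of $G$ of finite length and $\xi$ a fixed unramified character of $Q_1\cap H$. Let $s$ be real and large, and let $y_{11}$ be the eigenvalue of $y\in Q_1$ on $e_1$.
\begin{enumerate}
\item In the symplectic case, $\pi\otimes\Ind_{Q_1\cap H}^H(\xi|y_{11}|^s)$ has no non-zero $H$-invariant form.
\item In the linear case put $n=p+q$. If $\pi\otimes\Ind_{Q_1\cap H}^H(\xi|y_{11}|^s\nu^{-s/n})$ has a non-zero $H$-invariant form, then $q\le p\le q+1$ and $D_n\pi\ne0$. The form is non-zero on the subspace induced from $\pi_0$, the piece of the Bernstein--Zelevinsky filtration of $\pi|_{Q_1}$ attached to $D_n$.
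\end{enumerate}
\end{corollary}
\begin{proof}
Apply Frobenius reciprocity and Lemma \ref{lem unfold}. The element $z_j(t)$ has finitely many eigencharacters on $D_j\pi$. The required character is a fixed one times $|t|^{-s}$ in (1), and times $|t|^{-s(1-j/n)}$ in (2). This proves (1) and forces $j=n=j_0$ in (2). For the last assertion, apply the same argument to $\pi/\pi_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm conv}}
Let $\St$ be a self-dual multiset of strings $\chi[n]$ with $|\Re\chi|<\frac12$, of total length $2N+1$. Call an irreducible representation of $G$ \emph{adapted to $\St$} if $\mu^\sharp$ is a shuffle of $\St$ for each of its weights $\mu$.

The unramified representation with parameter $\psi_v$ is adapted to the strings of $\psi_v$. Indeed, the spherical vectors generate the Jacquet modules of this representation and of its contragredient under the torus. So every weight occurs in the asymptotics of the spherical function. By Macdonald's formula \cite{Ca}, the contribution of $\mu$ is a symmetrization as in Lemma \ref{lem euler}, for $\hat G=\SO_{2N+1}$. Now apply \S\ref{ss sym} to the nilpotent element given by $\psi_v$.

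It suffices to prove the following. If $\pi$ is adapted to $\St$ and has a non-zero $H$-invariant form, then the odd strings of $\St$ are $\triv[2m_i+1]$, with $m_0\le\dots\le m_{2l}$ satisfying the conditions of the theorem. (A cuspidal $\tau$ with trivial Satake parameters almost everywhere is $\triv$.) We use induction on $N$, the case $N=0$ being clear.

Lemma \ref{lem unfold} gives $j$ and an irreducible subquotient $\sigma\otimes\pi'$ of the Jacquet module along $Q_j$, where $\sigma$ is generic and $\pi'$ has a non-zero $H_j$-invariant form. The dimensions of $X_1,X_2,X_3,\dots$ are $2b,2a-2,2b-2,\dots$. The condition on $z_j(t)$ therefore gives
\[
\kappa(\sigma)=N+\tfrac12\quad(j\text{ odd}),\qquad\kappa(\sigma)=N+d\quad(j\text{ even}).
\]
Being generic, $\sigma$ has a weight with non-increasing real parts. Follow it by any weight of $\pi'$ to get a weight $\mu$ of $\pi$. The first $j$ terms of $\mu^\sharp$ are then the first terms of a set $A$ of $j$ strings. The last $j$ terms are the last terms of a set $A'$, isomorphic to the dual of $A$. No string of length one lies in $A\cap A'$. The first terms of all the strings have positive $\kappa$, with sum $N+\frac12$.

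If $j$ is odd, it follows that $A=A'=\St$. So $m_0\ge1$ and $\pi'$ is adapted to the strings shortened at both ends. For $H_j$ the number $d$ is replaced by $|d-1|$, and the claim follows by induction.

If $j$ is even, then $A\ne\St$, since $|\St|$ is odd as soon as its even strings occur in even number. We may assume this throughout, because it holds for $\psi_v$ in each length and is preserved by shortening. So $d=0$, and the first terms of the strings outside $A$ have total $\kappa$ equal to $\frac12$. For a multiset let $\epsilon=\sum(-1)^n$, summed over its integral terms $\nu^n$. Every string of $\St$ has the same $\epsilon$ as its first term. By Lemma \ref{lem satake}, $\epsilon(\pi)=\epsilon(\pi')=1$, and so $\epsilon(\sigma)=0$. Hence some string outside $A$ has an integral first term, and this term has $\kappa\ge\frac12$. So the complement of $A$ is a single string $\triv[1]$, and so is the complement of $A'$.

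If these two complements coincide, then $m_0=0$ and $\pi'$ is adapted to $\triv[1]$ together with the other strings shortened at both ends. Otherwise $m_0=m_1=0$, these two strings disappear, and the others are shortened. In the second case the induction hypothesis says that $m_2-1$ is even. In both cases the claim follows.\qed

\section{Truncated periods}\label{sec trunc}

\subsection{Boundary terms}
We use Zydor's truncation for $H\subset G\times H$, where $(G,H)$ is a symplectic or a linear pair. It is indexed by the same set $\F$, and the constant term of $\phi\otimes E$ along $Q$ is $\phi_Q\otimes E_{Q_H}$. Taking $E=1$ gives the truncation of the introduction. For $Q\in\F$ with Levi subgroup $L$ put
\[
J_Q(f;T)=\int_{\{l\in[L_H]:\ \HC_Q(l)=T_Q\}}\delta_{Q_H}^{-1}(l)\,\Lambda^{T,Q}f_Q(l)\,dl.
\]
For $T$ positive enough this converges, is continuous in $f$, and is an exponential polynomial in $T$ \cite[Theorems 3.9 and 4.1]{Zy}. Its exponents are central exponents of the functions $\delta_{R_H}^{-1}f_R$, $R\subset Q$. Let $J_Q^\eta$ be its part with exponent $\eta$. For the symplectic pair $J_G^0=\P_0$.

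For $y\in L_H(\A)$ we have
\begin{equation}\label{eq var}
\delta_{Q_H}^{-1}(y)J_Q(yf;T+T')=\sum_{R\subset Q}\int_{K_{L_H}}\int_{\aaa_R^Q}\Gamma_R^Q(X,Y_k)\,J_R\bigl(kf;T+(Y_k)_Q+X\bigr)\,dX\,dk.
\end{equation}
Here $R$ runs over $\F$, $Y_k=T'-\HC_0(ky^{-1})$, and $\Gamma_R^Q$ is Arthur's function, compactly supported in $X$. This is the usual computation of \cite[\S7]{JLR} and \cite[\S4]{Zy}. One replaces $l$ by $ly^{-1}$, inserts
\[
\hat\tau_P^Q(X-Y)=\sum_{P\subset R\subset Q}(-1)^{\dim\aaa_R^Q}\hat\tau_P^R(X)\Gamma_R^Q(X,Y)
\]
in the definition of the truncation, and uses the Iwasawa decomposition. Comparing exponents in $T$, we see that \eqref{eq var} also holds for each $J^\eta$.

\begin{lemma}\label{lem minimal}
Let $\V$ be a space of automorphic forms which is stable under $K_H$ and $H(\A_f)$ and is killed by an ideal of finite codimension in the centre of the enveloping algebra. Let $R\in\F$, with Levi subgroup $L$, be minimal such that $J_R^\eta\ne0$ on $\V$. Then $\eta\in\aaa_{R,\C}^*$. There is a non-zero linear form $\ell$ on $\V$, which is a coefficient of $J_R^\eta$ and depends only on $f_R$, such that
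\[
\ell(yf)=\delta_{R_H}(y)e^{\sprod\eta{\HC_R(y)}}\ell(f),\qquad y\in L_H(\A_f).
\]
\end{lemma}
\begin{proof}
By minimality, \eqref{eq var} reduces to
\[
J_R^\eta(yf;T+T')=\delta_{R_H}(y)J_R^\eta(f;T+T'_R+\HC_R(y)).
\]
So $J_R^\eta$ depends only on $T_R$. Take for $\ell$ the coefficient of a monomial of top degree.
\end{proof}

\subsection{Regularized Bump--Friedberg integrals}
In this subsection $(G,H)=(\GL_j,\GL_p\times\GL_q)$ with $j=p+q$ and $q\le p\le q+1$. Let $Z$ be the centre, $P=Q_1$, $U=U_j$ and $H^1=H(\A)\cap G(\A)^1$. Let $f_s$ be a flat section induced from the character $\xi(y)|y_{11}|^s$ of $P_H(\A)$, where $\xi$ is a fixed positive automorphic character. Let $E(f_s)$ be its Eisenstein series on $H$.

\begin{proposition}\label{prop BF}
Let $\varphi$ be any automorphic form on $\GL_j$. For large real $s$, the polynomial part of the truncated integral of $\varphi\otimes E(f_s)$ over $H(F)\backslash H^1$ equals the absolutely convergent integral
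\[
\int_{Z(F)U_H(\A)\backslash H^1}\varphi^{(j)}(h)f_s(h)\,dh.
\]
\end{proposition}
\begin{proof}
Write $h\in H^1$ as $u\diag(t,tg)k$, with $u\in U_1(\A)$, $g\in\GL_{j-1}(\A)$ and $k\in K_H$. Then $|t|^s=|\det g|^{-s/j}$. For every $A$, and all $M$ large in terms of $A$,
\begin{equation}\label{eq gauge}
\sum_{\gamma\in Z(F)U(F)\backslash P(F)}|\varphi^{(j)}(\gamma h)|\ll|\det g|^M\|g\|^{-A},
\end{equation}
where $\|g\|$ is the height on $[\GL_{j-1}]$. Indeed, on the torus a Whittaker function decreases rapidly in each $t_i/t_{i+1}$. So its sum over the rational torus modulo $Z(F)$ is $\ll\prod_i|t_i/t_{i+1}|^{-A_i}$ for all large $A_i$. After taking out $|\det g|^M$ and a power of $\|g\|$, the remaining sum is bounded by a fixed convergent Borel Eisenstein series on $\GL_{j-1}$. With $M=s/j$, the left side of \eqref{eq gauge} times $|f_s|$ is integrable over $P_H(F)\backslash H^1$. In particular the integral in the statement converges.

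We may assume that $\varphi$ is invariant under the split component of $Z(\A)$, and we may multiply $f_s$ by a power of $\nu$ to give it the same property. The exponents of $\varphi\otimes E(f_s)$ along a maximal parabolic subgroup are then non-constant affine functions of $s$. So $J_Q^0=0$ for $Q\ne G$ and large $s$. By \eqref{eq var} the polynomial part is constant and $H(\A)$-invariant. The integral in the statement is invariant too.

Fix a finite place $v$, and let $\pi$ be the $G(F_v)$-module generated by $\varphi$. By Corollary \ref{cor generic}(2), applied to the difference of the two forms, it suffices to compare them on tensors $\sum_i\varphi_i\otimes f_{i,s}$ in the subspace induced from $\pi_0$. All proper standard Jacquet functors kill $\pi_0$. So for each $h\in H(\A)$ the function $y\mapsto\sum_if_{i,s}(h)\varphi_i(yh)$ is cuspidal on $P(\A)$, and
\[
\sum_i\varphi_i(h)f_{i,s}(h)=\sum_{\gamma\in Z(F)U(F)\backslash P(F)}\ \sum_i\varphi_i^{(j)}(\gamma h)f_{i,s}(h).
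\]
By \eqref{eq gauge}, $\sum_i\varphi_iE(f_{i,s})$ is absolutely integrable. The integral of an integrable automorphic form equals its polynomial part \cite[Theorem 4.5]{Zy}. Now unfold the Eisenstein series and expand successively along $X_1,\dots,X_{j-1}$, as in \cite{BF}. At each step the trivial character contributes zero by cuspidality, and the other characters form one orbit. The bound \eqref{eq gauge} justifies each step, and the result is the stated integral.
\end{proof}

\section{Vanishing of boundary terms}\label{sec van}

We return to the symplectic pair. Let $\V$ be a module of type $\psi$, and fix a place $v$ as in its definition.

\subsection{Critical blocks}
Let $R\in\F$, and let $\sigma_1\otimes\dots\otimes\sigma_k\otimes\pi'$ be an irreducible subquotient of the normalized Jacquet module of $I_v(\psi)$ along $R$. By \S\ref{ss type} there are integers $m=m_0\ge\dots\ge m_k\ge0$ such that the integral terms of $\sigma_i$ are $\nu^{-m_{i-1}},\dots,\nu^{-m_i-1}$. If $\pi'$ has a non-zero $\Sp_{a_k}\times\Sp_{b_k}$-invariant form, Lemma \ref{lem satake}(2) gives
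\begin{equation}\label{eq last}
|d_k|\le m_k.
\end{equation}

For $\epsilon\in\{0,1\}$, call $\sigma_i$ \emph{$\epsilon$-critical} if it has a non-zero form equivariant under $\GL_{p_i}\times\GL_{q_i}$ for the character $\nu^{\frac12+\beta_i-\epsilon}\otimes\nu^{\frac12-\beta_i}$. By Lemma \ref{lem satake}(1), its parameter then consists of pairs with product $\nu^{1-\epsilon}$ and an integral string of length $|p_i-q_i|$. The string begins with $\nu^{1-d_i}$ if $q_i>p_i$, and with $\nu^{1+d_i-\epsilon}$ if $p_i>q_i$. The integral terms of $\sigma_i$ have negative exponents, so none of them occurs in a pair. Therefore the string, if non-empty, begins with $\nu^{-m_{i-1}}$. For an $\epsilon$-critical block we conclude that
\begin{equation}\label{eq state}
\begin{aligned}
p_i=q_i&\ \Longrightarrow\ (d_i,m_i)=(d_{i-1},m_{i-1}),\\
p_i\ne q_i&\ \Longrightarrow\ d_i\ge m_i+2\ \text{ or }\ d_i\le-m_i-1.
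\end{aligned}
\end{equation}

\begin{lemma}\label{lem tail}
If all $\sigma_i$ are $0$-critical and $\pi'$ has a non-zero invariant form, then $k=0$ and $|a-b|\le m$. This holds also for $a<b$.
\end{lemma}
\begin{proof}
By \eqref{eq last}, \eqref{eq state} and descending induction, $p_i=q_i$ for all $i$. If $k\ge1$, then $\sigma_1$ consists of pairs with product $\nu$, so $\kappa(\sigma_1)=0$. But every non-empty initial segment in \S\ref{ss type} has $\kappa>0$.
\end{proof}

\begin{proposition}\label{prop exists}
The regularized period exists on $\V$. It is zero if $d>m$.
\end{proposition}
\begin{proof}
Let $R$ be minimal with $J_R^0\ne0$ on $\V$, if there is such an $R$. The form of Lemma \ref{lem minimal} factors through the Jacquet module at $v$. By \eqref{eq mod}, some irreducible subquotient satisfies the hypotheses of Lemma \ref{lem tail}. So $R=G$ and $d\le m$. Now \eqref{eq var} reads $J_G^0(y\phi;T+T')=J_G^0(\phi;T)$.
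\end{proof}

\subsection{Inserting an Eisenstein series}\label{ss eis}
Assume $d\le m$ and put $j=j(\psi)$. Then $j\le j_0$, since $2b\ge N-m\ge\sum_i\deg\pi_i$ and $2a\ge N\ge j$. Let $f_s$ be a flat section on $\Sp(V_1)(\A)$ such that $f_s(yh)=|y_{11}|^{2a+s}f_s(h)$ for $y$ in the stabilizer of $\langle e_1\rangle$. Its Eisenstein series $E(f_s)$ converges for $\Re s>0$. It has a simple pole at $s=0$, whose residue is constant and is a positive multiple of $\int_{K_H}f_0$.

\begin{proposition}\label{prop one}
Let $\eta\in\aaa_0^*$ and let $s$ be real and large. Suppose that $R$ is minimal such that $J_R^{s\eta}$ is non-zero on the span of the $\phi\otimes E(f_s)$, $\phi\in\V$. Then $R=Q_j$, and $\eta$ is the character $\nu^{1/j}$ of $\GL_j$.
\end{proposition}
\begin{proof}
The unnormalized Jacquet module along $R_H$ of the space of sections at $v$ is filtered by the $R_H$-orbits on the lines in $V_1$. There are two kinds of pieces.

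One piece, present if $a_k\ge1$, is a fixed character times a representation of $\Sp_{a_k}$ as in Corollary \ref{cor generic}(1). By that corollary it cannot support the form of Lemma \ref{lem minimal}.

The other pieces are indexed by a sign and by an index $h$ with $p_h\ge1$. The normalized weights of the space of sections are obtained by inserting $\nu^{\pm(a+s)}$ in $(\nu^{1-a},\dots,\nu^{-1})$. So such a piece is $\nu$ on $\GL_{p_i}$ for $i<h$, and is trivial on the factors after $h$. On $\GL_{p_h}$ it is induced from the stabilizer of a line or of a hyperplane, and has central character $|t|^{a_{h-1}\pm(a+s)}$.

The form is therefore non-zero on such a piece tensored with some $\sigma_1\otimes\dots\otimes\sigma_k\otimes\pi'$. As $s$ is large, central characters show that $\eta$ is $\nu^{\pm1/(p_h+q_h)}$ on the $h$th block and trivial on the others. Hence $\sigma_i$ is $1$-critical for $i<h$ and $0$-critical for $i>h$, and \eqref{eq last} holds. By Corollary \ref{cor generic}(2), composed with $g\mapsto{}^tg^{-1}$ for the minus sign, $\sigma_h$ is generic and $p_h-q_h\in\{0,1\}$. By \eqref{eq mod} its central character satisfies
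\begin{equation}\label{eq cc}
\kappa(\sigma_h)=a_{h-1}\pm a-(p_h-q_h)\beta_h.
\end{equation}

As in Lemma \ref{lem tail}, $|d_h|\le m_h$. Since $d_{h-1}\in\{d_h,d_h+1\}$ and $m_{h-1}\ge m_h$, we get $-m_{h-1}\le d_{h-1}\le m_{h-1}+1$. So \eqref{eq state} gives $p_i=q_i$ for all $i<h$ as well. The union of the parameters of $\sigma_1,\dots,\sigma_{h-1}$ thus has no integral term and is stable under inversion. Round the real part of each term to the nearest element of $\frac12+\Z$. The rounded values add up to zero. On an initial segment of $\chi_i^{\pm1}[2l_i]$ their sum is $\le0$, with equality only if the segment is empty or complete. So the first $h-1$ blocks use complete strings. What remains is a representation of the form \eqref{eq Iv}, with the same $m$ and $d$, on a group of rank $N'=2a_{h-1}-d$.

By \eqref{eq kappa} we have $\frac12<\kappa(\sigma_h)\le N'+\frac12$. If $p_h=q_h+1$, then $\beta_h=d-\frac12$. With the minus sign, \eqref{eq cc} gives $\kappa(\sigma_h)\le\frac12$, which is impossible. With the plus sign it gives
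\[
\kappa(\sigma_h)=N'+(a-a_{h-1})+\begin{cases}\frac12&p_h=q_h+1,\\d&p_h=q_h.\end{cases}
\]
Hence $a_{h-1}=a$, that is, $h=1$. Moreover $\kappa(\sigma_1)\ge N$, so by \eqref{eq kappa} the parameter of $\sigma_1$ is all of $\Sigma_v$. The remaining factors come from $I_v(\psi^-)$, and Lemma \ref{lem tail} shows that $k=1$.
\end{proof}

\subsection{A vanishing central value}
The following lemma is proved by a variant of the method of \cite[\S8]{FGO}.

\begin{lemma}\label{lem zero}
Suppose that $m=d=0$, that $k_1=1$, and that $\pi_i\not\simeq\pi_1$ for $i>1$. If $L(\frac12,\pi_1)=0$, then $J_G$ vanishes on every automorphic form on $G$ with cuspidal support $\sss(\psi)$.
\end{lemma}
\begin{proof}
Such a form is a linear combination of derivatives of holomorphic multiples of the Eisenstein series $E(\varphi,\lambda)$ in the proof of Proposition \ref{prop exist} \cite[Corollary 1 to Theorem 14]{Fr}. So it suffices to treat $E(\varphi,\lambda)$. By meromorphy we may take $\lambda$ real and regular, with coordinates linearly independent modulo the rational span of $1$ and the real parts of all Satake parameters of the $\tau_i$.

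Suppose that $J_G\ne0$. Choose $\eta$, $R$ and $\ell$ as in Lemma \ref{lem minimal}. The constant term along $R$ is a sum of Eisenstein series on $L$, which the Bernstein centre at a finite place separates. So $\ell$ is non-zero on one of them. In it, the representations $\tau_i\nu^{\pm\lambda_i}$ are distributed among the factors of $L$. Apply Lemma \ref{lem satake} at almost all places.

The symplectic factor receives no $\tau_i$, because no two terms of its parameter have ratio $\nu$. In a linear factor, all pairs have the same product. By the choice of $\lambda$ there are two possibilities. In the first, the factor receives two representations $\tau_i,\tau_l$, each term of one is paired with a term of the other, and there is no string. Then $p=q$, and $\tau_l\simeq\tau_i$ by strong multiplicity one and self-duality. In the second, it receives a single $\tau_i$. The truncated integral is then an ordinary period of a cusp form, and again $p=q$ by \cite{AGR,FJ}.

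Thus all $\beta_i$ vanish, and $\pi_1$ is alone in its factor. It has a non-zero period over $\GL_p\times\GL_p$ with trivial character. By \cite{FJ} this implies $L(\frac12,\pi_1)\ne0$, a contradiction.
\end{proof}

\section{Periods of discrete representations}\label{sec per}

\subsection{The period formula}
Let $\V$ be a module of type $\psi$, with $d\le m$, and let $j=j(\psi)$. By Proposition \ref{prop exists} the regularized period over $H_j$ exists on $\V^-$. Put
\[
\Omega(\phi)=\P_{H_j}\bigl(\phi^{(j)}|_{G_j(\A)}\bigr),\qquad\phi\in\V.
\]
Set $d^*=d$ if $m\ge1$, and $d^*=1$ if $m=0$.

\begin{theorem}\label{thm rec}
For $\phi\in\V$ and every sufficiently large finite set $S$ of places,
\[
\P_H(\phi)=c\,\frac{L^S(d^*,\sigma_\psi)\,L^S(1,\sigma_\psi,\wedge^2)}{\zeta_F^S(2a)}\int_{(H_j(U_j\cap H_1))(F_S)\backslash H_1(F_S)}\Omega(h\phi)\,dh,
\]
where $c>0$ depends only on the groups and the measures. The integral converges absolutely. If $\Omega\ne0$ on $\V$, the integral is non-zero for some $\phi$.
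\end{theorem}
\begin{proof}
\emph{The residue.} The function $J_G(\phi\otimes E(f_s);T)$ is meromorphic in $s$. Its exponents in $T$ lie in a finite set of affine functions $\eta_0+s\eta$ with $\eta$ real. The polynomial coefficients have bounded degree, so they are meromorphic in $s$ as well. By continuity of the truncation, the residue at $s=0$ is a positive multiple of $J_G(\phi;T)\int_{K_H}f_0$. Only the terms with $\eta_0=0$ contribute to its polynomial part. By Proposition \ref{prop one}, these vanish unless $\eta=\nu^{1/j}$. For this $\eta$ and large $s$, we have $J_R^{s\eta}=0$ unless $R$ is $Q_j$ or $G$.

\emph{The boundary term.} The only part of the constant term of $E(f_s)$ that can produce the exponent $s\eta$ along $Q_j$ is the Eisenstein series of $f_s$ on $\GL_{\lceil j/2\rceil}$. This part is constant along $H_j$. On $\GL_j\times G_j$, the form $\phi_{Q_j}$ is a finite sum of products, and the truncation is the product of the two truncations. Apply Proposition \ref{prop BF} to the first factor and take the polynomial part in the second. The result is the integral of $\Omega(h\phi)f_s(h)\delta_{Q_j\cap H}^{-1}(h)$ over the quotient in that proposition, with $|\det h|$ fixed by $T$.

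By \eqref{eq Dj} at almost all places and weak approximation, $z_j(t)$ acts on $\Omega$ by a power of $|t|$. By \eqref{eq kappa} this character is $\delta_{B_H}(z_j(t))|t|^{-2a}$. So the integrand is homogeneous of degree $s$ under the centre of $\GL_j$. Up to a positive constant,
\[
\int_{K_H}J_{Q_j}^{s\eta}\bigl(k(\phi\otimes E(f_s));T\bigr)\,dk=e^{s\sprod\eta T}Z(s),
\]
where, with $t=\diag(1,t_2,\dots,t_j)$,
\[
Z(s)=\int_{K_H}\int_{(\A^\times)^{j-1}}\Omega(tk\phi)f_0(k)\,\delta_{B_H}^{-1}(t)\,|\det t|^{-s/j}\,dt\,dk.
\]
Take $y=1$ in \eqref{eq var}. It says that $J_G^{s\eta}$ is a primitive of $e^{s\sprod\eta T}Z(s)$ in the variable $\sprod\eta T$, up to a positive constant. Hence
\begin{equation}\label{eq JG}
J_G^{s\eta}(\phi\otimes E(f_s);T)=c's^{-1}e^{s\sprod\eta T}Z(s),\qquad c'>0.
\end{equation}

\emph{Places outside $S$.} The function $g\mapsto\delta_{Q_j}^{-1/2}(g)\Omega(g\phi)$ is the Whittaker function of an automorphic form on $\GL_j$. By \eqref{eq Dj} it is a Hecke eigenfunction with parameter $\Sigma_v$ for $v\notin S$. So we may take this form to have cuspidal support $\tilde\sigma_\psi$. Let $\delta$ be the modulus of $Q_1\cap\dots\cap Q_j$. Then
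\begin{equation}\label{eq char}
\delta^{1/2}\delta_{B_H}^{-1}(t)=\prod_{i\text{ odd}}|t_i|^{-d}\prod_{i\text{ even}}|t_i|^{d-1}.
\end{equation}
Note that $j$ is even exactly when $m=0$, and then $d=0$. Let $t_i=\varpi_v^{-n_i}$ and $\lambda=(n_j,\dots,n_2,0)$. By Shintani's formula, the integrand at $v\notin S$ is zero unless $\lambda$ is a partition, and then equals
\[
s_\lambda(\sigma_{\psi,v})\,X^{\lambda_1+\lambda_3+\cdots}\,Y^{\lambda_2+\lambda_4+\cdots},\qquad X=q_v^{-d^*-s/j},\quad XY=q_v^{-1-2s/j}.
\]
Here $s_\lambda$ is the Schur polynomial. By the identity used in \cite{BF}, the sum over all partitions with at most $j$ parts is $\prod_i(1-Xx_i)^{-1}\prod_{i<l}(1-XYx_ix_l)^{-1}$, where the $x_i$ are the Satake parameters. Adding $1$ to every part multiplies a term by $q_v^{-2a-s}$. Therefore
\[
Z(s)=\frac{L^S(d^*+s/j,\sigma_\psi)\,L^S(1+2s/j,\sigma_\psi,\wedge^2)}{\zeta_F^S(2a+s)}\,Z_S(s),
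\]
where $Z_S$ is the same integral over $F_S$.

At $s=0$ the factors of the exterior square $L$-function are evaluated at points $\ge2$. The standard $L$-function is $\prod_iL^S(d^*+k_i-\frac12,\pi_i)$, times $\zeta_F^S(d+m)$ if $m\ge1$. In that case $d+m\ge2$ by parity. So the quotient is holomorphic at $s=0$, and
\begin{equation}\label{eq Lzero}
\text{it vanishes there}\iff m\ge1,\ d=0,\text{ and }L(\tfrac12,\pi_i)=0\text{ for some $i$ with }k_i=1.
\end{equation}

\emph{Places in $S$.} At each place, the constituents of a form with cuspidal support $\tilde\sigma_\psi$ are subquotients of a representation induced from tempered representations twisted by negative powers of $\nu$. Put $y_i=t_i/t_{i+1}$. Whittaker functions are bounded in terms of the exponents of Jacquet modules \cite{LM09}, \cite[\S15.2]{Wa}. So there is $\varepsilon>0$ such that
\[
|\Omega(t\phi)|\ll_A\delta^{1/2}(t)\prod_{v\in S}\prod_{i<j}|y_i|_v^\varepsilon(1+|y_i|_v)^{-A}
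\]
for all $A$. The implied constant is a continuous seminorm of $\phi$. The character \eqref{eq char} is a product of non-negative powers of the $|y_i|$. Hence $Z_S(s)$ converges absolutely on a half-plane containing $0$ in its interior.

The same bound shows that the integrals
\[
\ell_i(\phi)=\int_{(H_j(U_j\cap H_i))(F_S)\backslash H_i(F_S)}\Omega(h\phi)\,dh,\qquad1\le i\le j,
\]
converge. They extend continuously to vectors which are smooth at infinity. By the Iwasawa decomposition, $Z_S(0)$ is a positive multiple of $\int f_0(k)\ell_1(k\phi)\,dk$. Take the residue in \eqref{eq JG}. The function $k\mapsto\ell_1(k\phi)$ is left invariant under the stabilizer of $\langle e_1\rangle$ in $K_{H,S}$, and $f_0$ is an arbitrary $K_H$-finite function with this invariance. The formula follows.

\emph{Non-vanishing.} Choose $\phi$ with $\Omega(\phi)\ne0$, and work in the smooth $G(F_S)$-module that it generates. For $x\in X_i(F_S)$ with non-zero components, choose $h_x\in H_i(F_S)$ with $h_xx=e_{i+1}$. Then $\ell_i(\phi')=\int_{X_i(F_S)}\ell_{i+1}(h_x\phi')\,dx$. Translating $\phi'$ by an element $u$ of $U_i\cap G_{i-1}$ (with $G_0=G$) multiplies the integrand by an additive character of $x$. Every character arises in this way. If $\ell_i$ vanished identically, the Fourier transform of the integrand would vanish, and so would $\ell_{i+1}$. Since $\ell_j=\Omega\ne0$, we get $\ell_1\ne0$. By continuity $\ell_1$ is non-zero on a $K$-finite vector.
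\end{proof}

\subsection{Proof of Theorems \ref{thm res} and \ref{thm main}}
We prove Theorem \ref{thm main} for every module $\V$ of type $\psi$. Part (1), and the vanishing for $d>m$, are Proposition \ref{prop exists}. Let $d\le m$ and apply Theorem \ref{thm rec} repeatedly, exchanging the two factors of $H$ when necessary. One step replaces $(d,m)$ by $(|d-1|,m-1)$ if $m\ge1$, and fixes $(0,0)$. Since $d\equiv m\pmod2$, the inequality $d\le m$ persists. So $\P_H\ne0$ if and only if $W_\psi\ne0$ and the vanishing \eqref{eq Lzero} never occurs.

The block of $\pi_i$ has length two after $l=k_i-1$ steps. At that moment the current $m$ is positive if and only if $k_i\le m$. In that case the current $d$ is zero if and only if $l\ge d$ and $l\equiv d\pmod 2$. This gives condition \eqref{eq central}. Lemma \ref{lem W} completes the proof of Theorem \ref{thm main}.

For Theorem \ref{thm res}, Proposition \ref{prop exist} and Lemma \ref{lem unique} leave only the necessity of the condition. Suppose that $\Pi$ is extremal, $k_i>m$ and $L(\frac12,\pi_i)=0$. We may take $k_i$ maximal among the blocks involving this representation. Apply $\V\mapsto\V^-$ to $\Pi$ exactly $k_i-1$ times. By Lemma \ref{lem W} we obtain an extremal module, whose type $\psi'$ satisfies the hypotheses of Lemma \ref{lem zero}. Its projection to the forms with cuspidal support $\sss(\psi')$ is again extremal of type $\psi'$. By what we have just proved, with $d=m=0$, it has a non-zero regularized period. This contradicts Lemma \ref{lem zero}.\qed

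\subsection{An example with three unipotent blocks}
\begin{proposition}\label{prop example}
Let $a=b=2$. There is a square-integrable automorphic form $\phi$ on $\Sp_4$, with parameter $\triv[5]\boxplus\triv[3]\boxplus\triv[1]$, such that $\P_0(\phi;T)$ has degree one in $T$.
\end{proposition}
\begin{proof}
Let $E(\lambda)$ be the spherical Borel Eisenstein series and $\xi_F$ the completed zeta function. Put $c(\lambda)=\prod_{\alpha>0}(\alpha(\lambda)^2-1)\xi_F(1+\alpha(\lambda))$, the product being over the roots of $\SO_9$. The normalized Borel constant term of $c(\lambda)E(\lambda)$ is $\sum_wc(w\lambda)e^{w\lambda}$. By \S\ref{ss sym}, this family is holomorphic at $(2,1,1,0)$ and its value $\phi$ is square integrable; see also \cite{He}. For each exponent $\mu$ of $\phi$, the sequence $\mu^\sharp$ is a shuffle of the three strings. The only such $\mu$ with $\mu_1+\mu_2=-1$ is $(-1,0,-2,-1)$. At this point
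\[
\frac{\Delta_1}{\Delta_0}=\frac{(z_1-z_3)(z_2-z_4)}{(z_1-z_4)z_2}.
\]
The group $W_0$ is generated by $z_1\leftrightarrow z_4$ and $z_2\mapsto-z_2$, and the sum of $\Delta_1/\Delta_0$ over $W_0$ is $2$. So this exponent occurs with a non-zero constant coefficient.

Let $Q\in\F$ be maximal, of type $(p,q)$. By \eqref{eq mod}, the exponent $0$ in $T$ requires $\mu_1+\dots+\mu_{p+q}=\frac12(p+q-(p-q)^2)$. For $p,q\le2$ this is negative only for the types $(2,0)$ and $(0,2)$, where it equals $-1$. A non-maximal proper $R$ lies in maximal parabolic subgroups of two different sizes, so $J_R^0(\phi)=0$. For each of the two remaining $Q$, the relevant component of $\delta_{Q_H}^{-1}\phi_Q$ is a non-zero constant on $\GL_2\times\Sp_2$. Thus $J_Q^0(\phi)$ is a non-zero constant. By \eqref{eq var}, $\P_0(\phi;T)$ is a constant plus a combination, with non-zero coefficients, of the two linearly independent weights of $T$ attached to these $Q$.
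\end{proof}

\begin{thebibliography}{MW95}
\bibitem[Ar]{Ar} J. Arthur, \emph{The endoscopic classification of representations}, AMS Colloq. Publ. 61, 2013.
\bibitem[AGR]{AGR} A. Ash, D. Ginzburg and S. Rallis, \emph{Vanishing periods of cusp forms over modular symbols}, Math. Ann. 296 (1993).
\bibitem[BZ]{BZ} I. Bernstein and A. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'ENS 10 (1977).
\bibitem[Bo]{Bo} P. Boisseau, \emph{Residues of Rankin--Selberg zeta integrals and the split non-tempered Gan--Gross--Prasad conjectures}, arXiv:2511.21798.
\bibitem[BF]{BF} D. Bump and S. Friedberg, \emph{The exterior square automorphic $L$-functions on $\GL(n)$}, Israel Math. Conf. Proc. 3 (1990).
\bibitem[Ca]{Ca} W. Casselman, \emph{The unramified principal series of $p$-adic groups I}, Compositio Math. 40 (1980).
\bibitem[Fr]{Fr} J. Franke, \emph{Harmonic analysis in weighted $L_2$-spaces}, Ann. Sci. \'ENS 31 (1998).
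\bibitem[FGO]{FGO} S. Friedberg, D. Ginzburg and O. Offen, \emph{On residual automorphic representations and period integrals for symplectic groups}, arXiv:2410.10635.
\bibitem[FJ]{FJ} S. Friedberg and H. Jacquet, \emph{Linear periods}, J. Reine Angew. Math. 443 (1993).
\bibitem[GRS]{GRS} D. Ginzburg, S. Rallis and D. Soudry, \emph{On explicit lifts of cusp forms from $\GL_m$ to classical groups}, Ann. of Math. 150 (1999).
\bibitem[HO]{HO} G. Heckman and E. Opdam, \emph{Yang's system of particles and Hecke algebras}, Ann. of Math. 145 (1997).
\bibitem[He]{He} D. Hegde, \emph{A simple construction of the automorphic residual spectrum}, arXiv:2608.19129.
\bibitem[IY]{IY} A. Ichino and S. Yamana, \emph{Periods of automorphic forms: the case of $\GL_{n+1}\times\GL_n$}, Compositio Math. 151 (2015).
\bibitem[JLR]{JLR} H. Jacquet, E. Lapid and J. Rogawski, \emph{Periods of automorphic forms}, J. Amer. Math. Soc. 12 (1999).
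\bibitem[JS81]{JS81} H. Jacquet and J. Shalika, \emph{On Euler products and the classification of automorphic representations I, II}, Amer. J. Math. 103 (1981).
\bibitem[JS90]{JS90} H. Jacquet and J. Shalika, \emph{Exterior square $L$-functions}, in Automorphic forms, Shimura varieties, and $L$-functions II, Academic Press, 1990.
\bibitem[JLZ]{JLZ} D. Jiang, B. Liu and L. Zhang, \emph{Poles of certain residual Eisenstein series of classical groups}, Pacific J. Math. 264 (2013).
\bibitem[KO]{KO} D. Kazhdan and A. Okounkov, \emph{On the unramified Eisenstein spectrum}, arXiv:2203.03486.
\bibitem[KS]{KS} C. D. Keys and F. Shahidi, \emph{Artin $L$-functions and normalization of intertwining operators}, Ann. Sci. \'ENS 21 (1988).
\bibitem[LM09]{LM09} E. Lapid and Z. Mao, \emph{On the asymptotics of Whittaker functions}, Represent. Theory 13 (2009).
\bibitem[LM15]{LM} E. Lapid and Z. Mao, \emph{Model transition for representations of metaplectic type}, Int. Math. Res. Not. (2015).
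\bibitem[LO]{LO} E. Lapid and O. Offen, \emph{On the distinguished spectrum of $\Sp_{2n}$ with respect to $\Sp_n\times\Sp_n$}, Kyoto J. Math. 58 (2018).
\bibitem[Li]{Li} S. Li, \emph{Bump--Friedberg type periods beyond the cuspidal spectrum}, arXiv:2607.10289.
\bibitem[Mo]{Mo} C. M{\oe}glin, \emph{Formes automorphes de carr\'e int\'egrable non cuspidales}, Manuscripta Math. 127 (2008).
\bibitem[MW89]{MW89} C. M{\oe}glin and J.-L. Waldspurger, \emph{Le spectre r\'esiduel de $\GL(n)$}, Ann. Sci. \'ENS 22 (1989).
\bibitem[MW95]{MW95} C. M{\oe}glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.
\bibitem[Sa]{Sa} Y. Sakellaridis, \emph{On the unramified spectrum of spherical varieties over $p$-adic fields}, Compositio Math. 144 (2008).
\bibitem[Wa]{Wa} N. Wallach, \emph{Real reductive groups II}, Academic Press, 1992.
\bibitem[Za]{Za} D. Zagier, \emph{The Rankin--Selberg method for automorphic functions which are not of rapid decay}, J. Fac. Sci. Univ. Tokyo 28 (1981).
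\bibitem[Ze]{Ze} A. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'ENS 13 (1980).
\bibitem[Zy]{Zy} M. Zydor, \emph{Periods of automorphic forms over reductive subgroups}, Ann. Sci. \'ENS 55 (2022).
\end{thebibliography}
\end{document}
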